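\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\title{Enumerating Non-crossing Geometric Graphs\\ with Constant Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a general method for listing, without repetitions, the non-crossing graphs of a prescribed kind on $n$ points in general position. It rests on a structure theorem. Take any family defined by degrees, pointedness, edge counts and connectivity, with arbitrary required and forbidden edges. For every $\eps>0$ this family is a disjoint union of $O(2^{\eps n})$ Cartesian products, each factor of which governs a bounded number of edges. Its $N$ members can therefore be listed in $O(N+2^{\eps n})$ time and polynomial space. For triangulations, pointed minimally rigid frameworks, perfect matchings, spanning trees, spanning paths and spanning cycles the exponential term disappears. After polynomial preprocessing each of these families is listed in $O(1)$ amortized time per graph, and with $O(1)$ worst-case delay if two graphs are kept in memory. No flip connectivity is needed.
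\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 3$ points in the plane, no three on a line. A {\em graph on $P$} is a graph $G=(V,E)$ with $V\subseteq P$ whose edges are straight segments. It is {\em non-crossing} if edges meet only in common endpoints, and {\em spanning} if $V=P$. A vertex is {\em pointed} if its edges point into an open halfplane. The spanning non-crossing graphs with $2n-3$ edges and only pointed vertices are the pointed pseudo-triangulations. They are minimally rigid \cite{Str}, and we call them {\em pointed Laman frameworks}.

By the {\em six standard families} we mean, in this order, the triangulations, the pointed Laman frameworks, and the non-crossing perfect matchings, spanning trees, spanning paths and spanning cycles of $P$. In this paper we show that one algorithm lists all six in constant time per graph, and many other families as well.

\medskip
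\noindent{\bf Novelty.}\hspace{1em}
Our main result, Theorem~\ref{thm:boxes}, partitions a family of non-crossing graphs into very few Cartesian products. It applies whenever the effect of a subgraph on membership can be written down in slightly more bits than the subgraph has attachment vertices. Inside one product, moving to the next graph takes constant time. This gives a total time of $O(N+2^{\eps n})$ for $N$ graphs under any edge constraints (Theorem~\ref{thm:general}). For the six standard families it gives constant delay in polynomial space (Theorem~\ref{thm:delay}), which is optimal up to the constant.

\medskip
\noindent{\bf Historical Perspective.}\hspace{1em}
Most enumeration algorithms in this area descend from the reverse search of Avis and Fukuda \cite{AF}, which walks through a connected flip graph. Avis, Katoh, Ohsaki, Streinu and Tanigawa \cite{AKOST} used it to list edge-constrained non-crossing Laman frameworks in $O(n^3)$ time each. Their key step attaches to every framework its constrained Delaunay triangulation, and this is also our starting point.

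The best published bounds that we know for the standard families are the following. Triangulations take $O(\log\log n)$ time each \cite{Bes}, and pointed Laman frameworks take $O(\log n)$ time each \cite{Ber}. The general method of Katoh and Tanigawa \cite{KT} passes through all $\mathrm{tr}(P)$ triangulations of $P$. It achieves constant amortized time for all non-crossing graphs and for the connected ones, and total time $O(N+n\,\mathrm{tr}(P))$ for spanning trees. Wettstein \cite{Wet} lists perfect matchings with polynomial delay in exponential space. For spanning paths and cycles Eppstein \cite{Epp}, building on Yamanaka et al.\ \cite{Yam}, obtains total time $(nN)^{O(1)}$; he also allows collinear points.

\medskip
\noindent{\bf Related previous works.}\hspace{1em}
It is well known that few edges suffice to cut a triangulation into small parts, and that these edges can be guessed. This has been used for approximate counting \cite{ABRS,KLS}. It does not by itself list each graph once, because a triangulation has many such cuts. One needs a canonical cut, and it must stay canonical when the parts are refilled independently.

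Alvarez et al.\ \cite{ABCR} and Marx and Miltzow \cite{MM} obtained canonical separators from layer structures. The latter authors count many families in $n^{O(\sqrt n)}$ time by dynamic programming, and they certify their choice of a layer by guessing the sizes of other layers. We use this idea too. What is new here is a canonical cut that produces parts of {\em constant} size in one step. We obtain it from the decomposition of Klein, Plotkin and Rao \cite{KPR}, and show that it has a certificate of $\eps n$ bits which each part can check separately.

Two further ideas are borrowed. Hiding a long computation behind the output of easy solutions is the device of Wettstein \cite[Section 6]{Wet}. Our easy paths and cycles refine the visible-vertex paths and radial partitions of Eppstein \cite{Epp}.

\medskip
\noindent{\bf Motivating application.}\hspace{1em}
The enumeration in \cite{AKOST} was designed to supply candidate trusses, with some bars prescribed, to an optimizer. Further design requirements, such as forbidden bars or a bound on the number of bars at a joint, may destroy the flip connectivity on which reverse search depends. Theorem~\ref{thm:general} accepts all such requirements. Since only $O(1)$ edges change per graph on average, quantities such as total length can be maintained within the same bound.

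\section{Preliminaries}

Logarithms are binary. We write $H$ for the set of convex hull edges of $P$, $I$ for the set of interior points, $h=|H|$ and $i=|I|$. We work on a word RAM, and tabulate all geometric predicates beforehand. A {\em register} is an edge list in memory in which an insertion or deletion takes constant time. A graph is {\em reported} by pointing to a register that contains it.

Fix a triangle $\Delta$ that contains $P$ in its interior, such that the set $P^+$ consisting of $P$ and the corners of $\Delta$ has no three points on a line. We may assume that no four points of $P^+$ are cocircular. Indeed, circles may be taken with respect to any of the forms $x^2+\theta xy+\theta^2y^2$ with $\theta\ne0$, and each quadruple rules out at most two values of $\theta$. An edge shared by two triangles is {\em legal} if the circumcircle of one triangle does not contain the third corner of the other.

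\begin{fact}[see \cite{BE}]\label{f:cdt}
Let $G=(V,E)$ be a non-crossing graph on $P$. Exactly one triangulation of $V$ and the corners of $\Delta$ contains $E$ and has all its other interior edges legal. We denote this constrained Delaunay triangulation by $T(G)$. It can be computed in polynomial time.
\end{fact}

\begin{fact}[\cite{ACNS}]\label{f:count}
There is a constant $c_0$ such that at most $c_0^{\,j}$ non-crossing graphs have a given set of $j$ points as their vertex set.
\end{fact}

\begin{fact}[\cite{KPR}]\label{f:kpr}
There is a constant $c_1$ with the following property. Let $\Lambda_0$ be a connected planar graph. For $\rho=1,2,3$, let $\Lambda_\rho$ be a component of the subgraph induced by at most $k$ consecutive levels of a breadth-first search of $\Lambda_{\rho-1}$. Then any two nodes of $\Lambda_3$ are at distance at most $c_1k$ in $\Lambda_0$.
\end{fact}

\begin{fact}[\cite{LT}]\label{f:lt}
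There is a constant $c_2$ such that every planar graph with $\nu$ nodes and maximum degree three has at most $\nu/k$ edges whose removal leaves components of at most $c_2k^2$ nodes.
\end{fact}

A {\em family} assigns to $P$, possibly together with further input such as edge constraints, a set $\G$ of non-crossing graphs on $P$. We require that membership can be tested in polynomial time and that members have no isolated vertices. Members can thus be identified with their edge sets.

\begin{defn}
(Box) Let $E_0$ be an edge set and let $L_1,\dots,L_q$ be non-empty lists of distinct edge sets, such that no edge occurs in two of $E_0,L_1,\dots,L_q$. The set $\{E_0\cup E_1\cup\dots\cup E_q : E_j\in L_j\}$ is a {\em box}. Its {\em width} is the largest size of an edge set in any of the lists.
\end{defn}

A box of constant width can be traversed in a register with $O(1)$ worst-case time between consecutive members. One moves the lists of length one into $E_0$ and runs a loopless mixed-radix Gray code \cite[Algorithm 7.2.1.1H]{Knu}.

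\begin{defn}
(Short summaries) A family has {\em short summaries} if there are a constant $\gamma$ and a polynomial-time procedure as follows. Given a non-crossing graph $A$ on $P$ and a set $B\subseteq V(A)$, it returns a {\em summary} consisting of a set $W$ with $B\subseteq W\subseteq V(A)$ and $|W|\le\gamma(|B|+1)$, and a string of at most $\gamma(|B|+1)\log(|V(A)|+2)$ bits. Suppose that $A$ and $A'$ have the same summary for the same $B$, and that a graph $C$ shares with them no edge and no vertex outside $B$. If $A\cup C$ and $A'\cup C$ are non-crossing, then both or neither must belong to $\G$.
\end{defn}

The following criterion covers all our examples. Fix a constant number of sets $K_j$ of segments and a constant number of {\em vertex tests}, all computable in polynomial time. A test may depend on the vertex itself, on its degrees in the sets $E\cap K_j$, and on whether it is pointed. The {\em profile} of $G=(V,E)$ consists of the numbers $|E\cap K_j|$, the numbers of components of the graphs $(V,E\cap K_j)$, and the number of vertices passing each test.

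\begin{lemma}\label{l:profile}
If membership of a non-crossing graph in $\G$ depends only on its profile, then $\G$ has short summaries.
\end{lemma}

\begin{proof}
For every $v\in B$ that is pointed and not isolated in $A$, take the other ends of its at most two extreme edges in $A$. Let $W$ consist of these points and $B$. For each $v\in B$ the string records its degrees, whether it is pointed in $A$, and the positions in $W$ of its extreme neighbours. For each $j$ it records $|E(A)\cap K_j|$, the partition of $B$ by the components of $(V(A),E(A)\cap K_j)$, and the number of these components that miss $B$. For each test it records how many vertices outside $B$ pass it.

These are $O(|B|+1)$ integers of size $O(|V(A)|)$. Together with $C$ they determine the profile of $A\cup C$, because a pointed set of edges at $v$ spans the same cone as its extreme edges.
\end{proof}

The six standard families are defined by profiles. Triangulations are the spanning graphs with $3n-3-h$ edges, and the other five are given by degrees, pointedness, the number of edges and connectivity. Required edges, forbidden edges and degree bounds can be added freely.

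When $i$ is small there are few spanning cycles, and we need a smaller encoding of them. We write $\oplus$ for symmetric difference.

\begin{lemma}\label{l:cycles}
Let $i\ge1$. The graphs $\Pi\oplus H$, where $\Pi$ is a non-crossing spanning cycle, form a family with short summaries. Each has at most $\min(n,3i)$ vertices.
\end{lemma}

\begin{proof}
A cycle $\Pi$ visits the hull vertices in their cyclic order. Between two consecutive ones it uses either the hull edge or a path through $I$. In the second case we call the path a {\em pocket} and the hull edge its {\em lid}. So $\Pi\oplus H$ consists of at most $i$ pockets with their lids, which gives the bound.

For a non-crossing graph $(V,E)$ put $L=E\cap H$ and $J=E\setminus H$, and let $\kappa(E')$ be the number of components of $(V,E')$. We claim that the graph belongs to the family if and only if
\begin{itemize}
\item[(a)] $I\subseteq V$, every point of $I$ has degree two, and every other vertex has the same positive degree in $L$ and in $J$;
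\item[(b)] the edges with both ends in $I$ form a forest;
\item[(c)] $\kappa(J)=\kappa(E)=\kappa(L)-i$.
\end{itemize}
These conditions depend only on a profile, so the lemma will follow from Lemma~\ref{l:profile}.

(``only if''-part.) Conditions (a) and (b) are clear. Each of the three numbers in (c) counts the maximal runs of consecutive lids.

(``if''-part.) By (a), the non-crossing graph $E\oplus H$ is 2-regular on $P$. By (a) and (b), every component of $E$ contains a hull vertex, and hence an edge of $L$. By (c), $J$ has the same components as $E$. Thus $J$ connects the two ends of every edge of $L$, and connects every interior point to the hull. So $E\oplus H=J\cup(H\setminus L)$ is connected.
\end{proof}

\section{Product Structure of Non-crossing Families}

Throughout this section $\G$ is a family with short summaries whose members have at most $m$ vertices, where $1\le m\le n$. One may always take $m=n$.

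\begin{thm}\label{thm:boxes}
For every $\eps>0$, the set $\G$ is a disjoint union of at most $n^{O(1)}(2n/m)^{\eps m}$ boxes of width $O(1)$. The constants depend only on $\eps$ and on the constant $\gamma$ of the family.
\end{thm}

To prepare the proof we assign a signature to each graph. We then show that there are few signatures, and that the members with a given signature form a box.

Let $k\ge3$ be a constant to be chosen later. For a non-crossing graph $G=(V,E)$ let $\Gamma_0$ be the dual graph of $T(G)$. Its nodes are the $2|V|+1$ triangles, and we identify its edges with the $3|V|$ interior edges of $T(G)$. It is planar, connected, and of maximum degree three.

\begin{defn}\label{d:cut}
(Coarse cut) For $\rho=1,2,3$ do the following. In each component of $\Gamma_{\rho-1}$, the {\em root} is the lexicographically first triangle that has a side on $\partial\Delta$ or in $X_1\cup\dots\cup X_{\rho-1}$. Let $d_\rho(t)$ be the distance in $\Gamma_{\rho-1}$ from the root to the triangle $t$. For $0\le s<k$ let $X_\rho(s)$ be the set of edges $tt'$ of $\Gamma_{\rho-1}$ with
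\[
\lfloor (d_\rho(t)+s)/k\rfloor\ne\lfloor (d_\rho(t')+s)/k\rfloor .
\]
Let $s_\rho$ be the smallest $s$ that minimizes $|X_\rho(s)|$. Put $X_\rho=X_\rho(s_\rho)$ and $\Gamma_\rho=\Gamma_{\rho-1}-X_\rho$. The {\em $\rho$-label} of $t$ is $\lambda_\rho(t)=(d_\rho(t)+s_\rho)\bmod k$. The {\em coarse cut} is $X=X_1\cup X_2\cup X_3$.
\end{defn}

The components of $\Gamma_\rho$ correspond to the regions into which the segments of $X_1\cup\dots\cup X_\rho$ divide $\Delta$. Each of these segments has different regions on its two sides. The regions for $\rho=3$ are called {\em pieces}, and the interior edges of $T(G)$ outside $X$ are called {\em inner}. A triangle with a side in $X$ or on $\partial\Delta$ is a {\em border triangle}.

For fixed $\rho$ the sets $X_\rho(s)$ are pairwise disjoint, so $|X|\le 9|V|/k$. By Fact~\ref{f:kpr} and the degree bound, a piece has at most $\tau=3\cdot2^{c_1k}$ triangles. We order the pieces by a fixed rule that depends only on $X$, and group them into {\em blocks} of $k^2$ consecutive pieces. The last block may be smaller.

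Pieces are too large for their summaries to be recorded cheaply, so we cut once more.

\begin{defn}
(Fine cut) The {\em fine cut} of a triangulated piece is the lexicographically first among the smallest sets of inner edges that divide it into regions of at most $c_2k^2$ triangles. These regions are the {\em cells}. Let $Y$ be the union of the fine cuts of all pieces.
\end{defn}

By Fact~\ref{f:lt}, $|Y|\le(2|V|+1)/k$. By minimality, each edge of $Y$ separates two different cells. The {\em graph of a cell} has as vertices the corners in $P$ of its triangles, and as edges those edges of $E\setminus(X\cup Y)$ that lie in the cell. The {\em summary of the cell} is the summary of this graph, where $B$ is the set of points of $P$ on the boundary of the cell.

\begin{defn}
(Signature) The signature $\sigma(G)$ consists of
\begin{itemize}
\item[(S1)] the sets $X_1,X_2,X_3$ and $X\cap E$, and the shifts $s_1,s_2,s_3$;
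\item[(S2)] the border triangles with their labels;
\item[(S3)] for each block, each $\rho$ and each $1\le j<k$, the number of inner edges in the block whose two triangles have $\rho$-labels $j-1$ and $j$;
\item[(S4)] the sets $Y$ and $Y\cap E$, and the summaries of all cells.
\end{itemize}
\end{defn}

Note that (S1) and (S2) determine the pieces, the blocks and the roots of all three rounds.

\begin{defn}
(Filling) Let $\sigma$ be a signature. A {\em filling} of a piece is a tiling of its closure by at most $\tau$ triangles with corners in $P^+$, in which some inner edges with both ends in $P$ are {\em marked} and each triangle has labels $\lambda_1,\lambda_2,\lambda_3\in\{0,\dots,k-1\}$. It must satisfy the following conditions, for $\rho=1,2,3$.
\begin{itemize}
\item[(F1)] The triangles along the boundary edges of the piece, and their labels, are those given by (S2).
\item[(F2)] Every unmarked inner edge is legal.
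\item[(F3)] The $\rho$-labels on the two sides of an inner edge differ, as integers, by at most one.
\item[(F4)] Every triangle $t$ that is not a root in round $\rho$ has a neighbour $t'$ with $\lambda_\rho(t')\equiv\lambda_\rho(t)-1\pmod k$. Here $t'$ lies across an inner edge or across an edge of $X_\rho\cup\dots\cup X_3$. In the second case its label is read from (S2).
\item[(F5)] With the marked edges in the role of $E$, the fine cut, its marked edges and the summaries of the cells are those given by (S4).
\end{itemize}
A {\em filling of a block} is a choice of fillings of its pieces that together give the numbers in (S3).
\end{defn}

Choose a filling for every block. Since no three points are collinear, the tilings fit together into a triangulation of $\Delta$. The {\em glued graph} has as vertices the points of $P$ used by this triangulation. Its edges are the marked edges and the edges of the set $X\cap E$ recorded in (S1).

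Theorem~\ref{thm:boxes} rests on two lemmas.

\begin{lemma}\label{l:code}
The signature of a member of $\G$ can be encoded, and decoded, in polynomial time by a pair $(Z,w)$. Here $Z$ is a non-crossing graph on $P^+$ with $O(m/k+1)$ vertices, and $w$ is a string of $O(m\log k/k+k^2)$ bits. The number of pairs within these bounds is at most
\[
M=2^{O(k^2)}\,n^{O(1)}\,(2n/m)^{O(m\log k/k)} .
\]
None of the hidden constants depends on $k$.
\end{lemma}

\begin{lemma}\label{l:product}
Let $\sigma$ be the signature of some $G_0\in\G$. Gluing is a bijection from the choices of one filling for each block onto the set $\{G\in\G:\sigma(G)=\sigma\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:code}]
We have $|X\cup Y|=O(m/k)$, and there are at most $|X\cup Y|+1$ cells. Each edge of $X\cup Y$ bounds two cells, so the sum of $|B|+1$ over all cells is $O(m/k+1)$.

Let $Z$ consist of $X\cup Y$, the sides of the border triangles, and the sets $W$ of all summaries. It is a subgraph of $T(G)$ with $O(m/k+1)$ vertices. A constant number of bits for each vertex and edge of $Z$ identifies the edge sets in (S1) and (S4), and the points that lie in some $W\setminus B$. Such a point is interior to its cell, so all the sets $W$ are determined. The border triangles are faces of $Z$.

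The shifts and the labels in (S2) take $O((m/k+1)\log k)$ bits. So do the strings of the summaries, since a cell has $O(k^2)$ vertices. There are at most $9m/k+1$ pieces, and hence $O(m/k^3+1)$ blocks. Each block has fewer than $3k$ counters of size $O(k^2\tau)$, and each counter takes $O(k)$ bits. Thus (S3) takes $O(m/k+k^2)$ bits.

Let $z$ be the bound on the number of vertices of $Z$; we may assume $z\ge m/k$. By Fact~\ref{f:count} the number of choices of $Z$ is at most
\[
c_0^{\,z}\sum_{j\le z}\binom{n+3}{j}\le\Bigl(\frac{ec_0(n+3+z)}{z}\Bigr)^{z}=2^{O((m/k+1)\log(2kn/m))}.
\]
The bound on $M$ follows, since $\log(2kn/m)\le(1+\log k)\log(2n/m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:product}]
(``onto''-part.) Let $G\in\G$ have signature $\sigma$. Restrict $T(G)$ and its labels to the pieces, and mark the inner edges that belong to $G$. Conditions (F1), (F5) and the counts (S3) hold by definition, and (F2) holds by Fact~\ref{f:cdt}. The quantity $\lfloor(d_\rho+s_\rho)/k\rfloor$ is constant on each piece, which gives (F3). In (F4) take for $t'$ a predecessor of $t$ in the breadth-first search. These fillings glue to $G$.

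(``into''-part.) Choose any fillings of the blocks. Let $T$ be the resulting triangulation and $G$ the glued graph. In what follows $X_\rho$ and $s_\rho$ denote the data recorded in $\sigma$.

First, $T=T(G)$. Unmarked inner edges are legal by (F2). By (F1), an edge of $X$ has the same two triangles in $T$ as in $T(G_0)$. If it is not in $G$, then it is not in $G_0$, and so it is legal. Now apply Fact~\ref{f:cdt}.

Next we show, by induction on $\rho$, that round $\rho$ of Definition~\ref{d:cut} for $G$ produces $s_\rho$, $X_\rho$ and the labels $\lambda_\rho$ of the fillings. Suppose this holds for the earlier rounds. Then the components of $\Gamma_{\rho-1}$ cover the same regions for $G$ as for $G_0$, and by (F1) they have the same roots. Let $d^0$ be the function $d_\rho$ of $G_0$. For a piece $Q$ let $\beta(Q)$ be the common value of $\lfloor(d^0+s_\rho)/k\rfloor$ on the triangles of $T(G_0)$ in $Q$. For a triangle $t$ of $T$ in $Q$ define
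\[
D(t)=k\beta(Q)+\lambda_\rho(t)-s_\rho .
\]
By (F1), $D$ agrees with $d^0$ on the border triangles. In particular it is zero at the roots. Moreover $D$ changes by at most one along each edge of $\Gamma_{\rho-1}$. For inner edges this is (F3), and every other edge joins two border triangles. Hence $D(t)$ is at most the distance from the root to $t$.

Since $k\ge3$, the neighbour $t'$ in (F4) has $D(t')=D(t)-1$. Following such neighbours we must end at the root, after exactly $D(t)$ steps. Hence $D$ is the function $d_\rho$ of $G$.

An edge of $\Gamma_{\rho-1}$ lies in $X_\rho(s)$ if and only if its two $\rho$-labels are congruent to $s_\rho-s-1$ and $s_\rho-s$ modulo $k$. The inner edges of this kind are counted by (S3), and the others are determined by (S2). So for every $s$ the size of $X_\rho(s)$ is the same for $G$ as for $G_0$, and the same shift $s_\rho$ is chosen. The edges then removed are those between pieces with different values of $\beta$, and these form $X_\rho$. This completes the induction.

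It follows that $G$ has the data (S1), (S2) and (S3) of $\sigma$. By (F5) it also has the data (S4), so $\sigma(G)=\sigma$.

Finally we show that $G\in\G$. The graphs $G_0$ and $G$ have the same cells, and the same edges in $X\cup Y$. Pass from $G_0$ to $G$ by replacing the graphs of the cells one at a time. Each intermediate graph is non-crossing. The graph of a cell shares with the remainder no edge, and no vertex outside its set $B$. Its old and new versions have the same summary. So every replacement preserves membership in $\G$.

(``one-to-one''-part.) We have just seen that the tilings and labels of the fillings are those of $T(G)$, and that the marks are given by the edges of $G$. So $G$ determines the fillings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Partition $\G$ by signatures. For one signature, let $E_0$ be the set $X\cap E$ of (S1), and let $L_j$ list the sets of marked edges of the fillings of the $j$th block. Different blocks have no inner edge in common. Members of $\G$ are determined by their edges, so by Lemma~\ref{l:product} different fillings of a block give different sets. The class is therefore a box, of width at most $3k^2\tau$. By Lemma~\ref{l:code} there are at most $M$ classes. Choose $k$ so large that the exponent $O(m\log k/k)$ in $M$ is at most $\eps m$.
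\end{proof}

\section{Algorithm}

We do not know in advance which pairs $(Z,w)$ encode signatures of members. We try them all, and decide by testing a single glued graph. The procedure is shown in Fig.~\ref{fig:alg}.

\begin{figure}[ht]
\hrule height 0.8pt\smallskip
{\bf Algorithm} Listing a family $\G$ with short summaries.
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\FOR{every pair $(Z,w)$ within the bounds of Lemma~\ref{l:code}}
\STATE decode $(Z,w)$ into data (S1)--(S4); skip the pair if this fails;
\STATE list the fillings of each block; skip the pair if a list is empty;
\STATE $G:=$ the graph glued from the first filling of each block;
\IF{$G\in\G$ and the code of $\sigma(G)$ is $(Z,w)$}
\STATE load $G$ into the register;
\STATE report all members of the box in Gray code order;
\ENDIF
\ENDFOR
\end{algorithmic}
\hrule
\caption{The enumeration algorithm.}\label{fig:alg}
\end{figure}

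\begin{thm}\label{thm:general}
Let $\G$ be a family with short summaries that has $N$ members, each with at most $m$ vertices, where $1\le m\le n$. For every $\eps>0$ its members can be reported without repetitions, using one register and polynomial space, in total time
\[
O(N)+n^{O(1)}(2n/m)^{\eps m}.
\]
In particular, every family with short summaries can be listed in time $O(N+2^{\eps n})$.
\end{thm}

\begin{proof}
If $(Z,w)$ encodes the signature of a member, then by Lemma~\ref{l:product} the pair passes line 5, and line 7 reports each member with this signature once. No other pair passes line 5.

The graphs $Z$ are generated in polynomial time each, by choosing a vertex set and backtracking over its edges. There are no dead ends, because subsets of non-crossing edge sets are non-crossing. A filling of a block has at most $k^2\tau$ triangles, so line 3 can be done by exhaustive search in polynomial time. The signature in line 5 is computable in polynomial time, since pieces have constant size. Thus lines 1--6 take $n^{O(1)}M$ time in total, and line 7 takes $O(1)$ time per member. Only one box is stored at a time. For the last statement take $m=n$ and use $\eps/2$ in place of $\eps$.
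\end{proof}

In this generality the second term cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$. Indeed, spanning cycles whose edges are restricted to a given plane graph form a family with short summaries, and it is NP-hard to decide whether this family is empty \cite{GJT}.

For the standard families we remove the second term by finding one large box in advance. Paths and cycles require the next two lemmas.

\begin{lemma}\label{l:zigzag}
Let $a$ and $z$ be distinct hull vertices of $P$, and let $\mu$ be the smaller of the numbers of hull vertices on the two sides of the line $az$. In polynomial time one can construct a box of width two that consists of at least $2^{(i+8\mu-9)/93}$ non-crossing spanning paths from $a$ to $z$.
\end{lemma}

\begin{lemma}\label{l:fan}
Let $i\ge1$ and $h\ge9i$. In polynomial time one can construct a box of width at most six that consists of at least $(h/i)^{i/8}$ graphs of the family of Lemma~\ref{l:cycles}.
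\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:zigzag}]
A {\em state} is a pair $(S,a)$, where $S\subseteq P$ and $a,z$ are distinct vertices of $\conv S$. A vertex $v$ of a convex polygon is {\em visible} from an outside point $p$ if the segment $pv$ meets the polygon only in $v$. For $|S|\ge3$, a {\em step} adds an edge from $a$ to a visible vertex $a'\ne z$ of $\conv(S-a)$, and leads to the state $(S-a,a')$. When $|S|=2$ we add the edge $az$. The path built so far always meets $\conv S$ only in $a$. Hence every sequence of steps from $S=P$ produces a non-crossing spanning path.

The vertices visible from $a$ form a chain $v_0,\dots,v_{x+1}$. Here $v_0$ and $v_{x+1}$ are the hull neighbours of $a$ in $S$, and the other $x$ points are interior points of $S$, which we say are {\em exposed} by deleting $a$. Let $\iota$ be the number of interior points of $S$, define $\mu$ for the current state as in the statement, and put $\Phi=\iota+8\mu$.

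A step lowers $\iota$ by $x$, and lowers $\mu$ by at most one. If $x\ge1$, the step to $v_{\lceil x/2\rceil}$ raises $\mu$ by at least $x/2-1$. As long as $|S|\ge6$ we proceed as follows.

If the chain is a single edge that ends in $z$, then $x=\mu=0$. We take the only possible step, and $\Phi$ does not decrease.

Otherwise the chain has an edge $bc$ that avoids $z$. Both $a,b,c$ and $a,c,b$ are then valid sequences of steps. Let $x_1,x_2,x_3$ be the numbers of points exposed by deleting $a$, then $b$, then $c$, and let $x_j$ be the largest of them.

{\em Case 1: $x_j\ge24$.} Take the first $j-1$ steps of the route $a,b,c$, and then step to the middle exposed point. The change of $\Phi$ is at least $8(x_j/2-3)-3x_j\ge0$.

{\em Case 2: $x_j\le23$.} Put $S'=S\setminus\{a,b,c\}$. We claim that some vertex $d\ne z$ of $\conv S'$ is visible from both $b$ and $c$. The set $S'$ lies strictly on one side of the line $bc$, so a vertex nearest to this line is visible from both. We are done unless that vertex is $z$.

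In that case each of $b$ and $c$ lies beyond the line of at least one of the two edges of $\conv S'$ at $z$. If both lie beyond the same edge, let $d$ be its other end. Otherwise take affine coordinates with origin $z$ in which the two edges run along the positive axes. Then one of $b,c$ lies in the open second quadrant and the other in the open fourth quadrant. The segment $bc$ misses the closed first quadrant, because $z$ is a point of $\conv S'$ nearest to the line $bc$. So the segment meets the open third quadrant. This puts $z$ in the interior of $\conv S$, a contradiction, and the claim follows.

The routes $a,b,c,d$ and $a,c,b,d$ now lead to the same state $(S',d)$. We record the list consisting of $\{ab,cd\}$ and $\{ac,bd\}$, put $bc$ into $E_0$, and continue from this state. The value of $\Phi$ drops by at most $3\cdot23+8\cdot3=93$.

When $|S|\le5$ we have $\Phi\le9$, and we finish arbitrarily. All edges not recorded in a list go into $E_0$. Case 2 has occurred at least $(i+8\mu-9)/93$ times, where $\mu$ is the initial value. The choices made in its occurrences are independent and involve disjoint sets of edges.
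\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fan}]
Put $q=\lceil i/2\rceil$ and $g=\lfloor h/(2q)\rfloor$. Take a diagonal of the hull that has at least $\lfloor h/2\rfloor$ hull edges on each side. One side contains at least $q$ interior points, which we call {\em lower}. Let $u_0,\dots,u_\ell$ be the hull chain on the other side, so that $\ell\ge qg$. For $1\le j\le q$ let $\alpha_j$ be the part of this chain from $u_{(j-1)g}$ to $u_{jg}$.

For $j=1,\dots,q-1$, a line through $u_{jg}$ and a lower point crosses the diagonal. It therefore separates $u_0,\dots,u_{jg-1}$ from $u_{jg+1},\dots,u_\ell$. Choose such a line, through a lower point not yet assigned, so that the closed halfplane containing $u_0$ contains no other unassigned lower point. Assign all unassigned interior points of this halfplane to a group $I_j$. The points left at the end form $I_q$. Every group is non-empty, and the sets $\conv(I_j\cup\alpha_j)$ meet one another only in the vertices $u_{jg}$.

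For each $j$ choose any edge $uv$ of $\alpha_j$ as a lid. Its pocket runs from $u$ to $v$ through the points of $I_j$, in their angular order around $v$. Every such choice gives a non-crossing spanning cycle. Since $i\le2q$, at least $q/2$ groups have at most four points. We let the lid vary for these groups and fix it for the others. This gives a box of width at most six and of size at least $g^{q/2}\ge g^{i/4}$. Finally $h\ge9i$ implies $g\ge h/(3i)$, and so $g^2\ge h/i$.
\end{proof}

\begin{thm}\label{thm:delay}
Let $\G$ be one of the six standard families, or any family with short summaries that contains one of the first five ($n$ being even in the case of perfect matchings). Its $N$ members can be reported without repetitions in polynomial space
\begin{itemize}
\item[(a)] in total time $O(N)+n^{O(1)}$, using one register; or
\item[(b)] with $O(1)$ worst-case delay after polynomial preprocessing, using two registers.
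\end{itemize}
In particular, they can be written out in full with delay $O(n)$ after polynomial preprocessing.
\end{thm}

\begin{proof}
For spanning cycles the case $i=0$ is trivial. For $i\ge1$ we list the family of Lemma~\ref{l:cycles} with $m=\min(n,3i)$, and let a register hold the symmetric difference of the current graph with $H$. For all other families put $m=n$. Let $\delta=1/1209$. We first construct, in polynomial time, a box $\B\subseteq\G$ of constant width with
\begin{equation}\label{eq:big}
|\B|\ge\tfrac12(2n/m)^{\delta m}.
\end{equation}

For perfect matchings, split $P$ from left to right into groups of four points and at most one further pair. Each group of four has at least two non-crossing perfect matchings, so we get $|\B|\ge2^{\lfloor n/4\rfloor}$.

For triangulations and pointed Laman frameworks use groups of five. Each group contains an empty convex quadrilateral. These disjoint quadrilaterals, each with one diagonal, form a non-crossing graph whose vertices are all pointed. Extend it to a triangulation, or to a maximal non-crossing graph with all vertices pointed, which is a pointed Laman framework \cite{Str}. Exchanging a diagonal does not change the cone of edges at any vertex. So the diagonals can be chosen independently, and $|\B|=2^{\lfloor n/5\rfloor}$.

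For spanning paths and trees apply Lemma~\ref{l:zigzag} with $\mu=\lfloor(h-2)/2\rfloor$. Then $i+8\mu\ge n-3$, and $|\B|\ge\frac12 2^{n/93}$.

For spanning cycles with $h\ge9i$ we have $m=3i$ and $2n/m\le h/i$, so Lemma~\ref{l:fan} gives $|\B|\ge(2n/m)^{m/24}$. If $h<9i$, apply Lemma~\ref{l:zigzag} to a hull edge $az$ and close each path by this edge. Taking symmetric differences with $H$ gives a box of width at most four and of size at least $\frac12 2^{i/93}$. Here $(2n/m)^m\le20^{3i}<2^{13i}$, and $13\cdot93=1209$. This proves (\ref{eq:big}) in all cases.

Now run the algorithm of Fig.~\ref{fig:alg} with $\eps=\delta/2$. For some constant $c$, the time it spends outside line 7 is at most
\[
U=n^c(2n/m)^{\delta m/2}\le n^{2c}+(2n/m)^{\delta m}\le n^{2c}+2N .
\]
This proves (a).

For (b), suppose first that $(2n/m)^{\delta m}<n^{2c}$. The function $m\log(2n/m)$ is concave in $m$ and equals $n$ at $m=n$, so this inequality forces $m$ to be bounded by a constant. There are then polynomially many members, each with $O(1)$ edges, and we store them all during the preprocessing. From now on assume the opposite inequality. Then $U\le2|\B|$.

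Run the algorithm in the first register, but suppress the reports of members of $\B$. These can be recognized at a cost of $O(1)$ per edge change, as follows. A table tells, for each segment, whether it lies in the set $E_0$ of $\B$, occurs in a list $L_j$ of $\B$, or does neither. We count the present edges of the first and of the third kind. For each $j$ we keep the present edges that occur in $L_j$, and a flag telling whether they form a member of $L_j$. We also count the flags that are set. A set larger than the width is not a member, and any other set is looked up in a table of polynomial size. This bookkeeping multiplies the running time by a constant.

Call a step of this run {\em productive} if it is among the last $c'$ steps before an unsuppressed report. Here the constant $c'$ bounds the cost of one move in line 7. Every other step is {\em idle}. An idle step is spent outside line 7 or on a member of $\B$, so there are at most $c''|\B|$ idle steps for a constant $c''$.

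Whenever the run has taken $c'+c''+1$ further steps without a report, we interrupt it and report the next member of $\B$ from the second register. Such a stretch contains more than $c''$ idle steps. Hence there are fewer than $|\B|$ interruptions, and $\B$ is never exhausted. When the run ends, we report the rest of $\B$. Every member of $\G$ is reported exactly once, with $O(1)$ steps between consecutive reports.
\end{proof}

Theorem~\ref{thm:delay} applies, for example, to non-crossing forests, to convex subdivisions, and to non-crossing spanning trees with any prescribed maximum degree of at least two.

\section{Conclusions}

Families of non-crossing graphs with short summaries split into few boxes, and the standard families can consequently be listed with constant delay. Two further statements follow at once from Theorem~\ref{thm:boxes} and (\ref{eq:big}). Adding up the sizes of the boxes counts each standard family exactly, in time $n^{O(1)}N^{\eps}$ and polynomial space. Also, for every $\eps>0$, exchanges of a bounded number of edges divide the spanning cycles into at most $n^{O(1)}N^\eps$ connected classes. We do not settle whether bounded exchanges connect them all, a question that goes back to \cite{HHH}.

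Our constants, including the degree of the polynomials, are far too large for practical use. We have also assumed general position, and we have not shown that the Laman condition without pointedness has short summaries.

\end{document}
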